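\documentclass[aps,pre,10pt,showpacs]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\def\eps{\varepsilon}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\hyd{{\rm hyd}}
\def\kin{{\rm kin}}
\def\E{{\mathbb E}}

\begin{document}

\title{Entropy production of granular hydrodynamic modes from the particle dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear fluctuating hydrodynamics expresses the entropy production of a
driven granular fluid as a thermodynamic force times a
density-temperature current. We determine when this is the
irreversibility actually measured on the particles. For a gas with
inelastic Maxwell collisions, in the limit of many particles and small
Knudsen number, we derive the average and the generating function of the
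entropy production of the recorded velocity and temperature modes. No
Langevin equation for the fields is assumed. The result is the sum of two
terms. The first is the hydrodynamic one. The second comes from
frequencies of the order of the collision rate and stays finite in the
hydrodynamic limit. It is given in explicit form, and it vanishes for
white-noise thermostats, for which the hydrodynamic formula is thereby
proved. When the energy is injected by finite kicks, the new term is
positive, dominates at short hydrodynamic wavelengths, and survives even
where the hydrodynamic equations predict no entropy production.
\end{abstract}

\pacs{05.40.-a,05.70.Ln,45.70.-n}

\maketitle

\section{Introduction}

Fluctuating hydrodynamics describes a fluid through a few slow fields
obeying linear Langevin equations. Stochastic thermodynamics attaches to
such equations an entropy production, the logarithm of the ratio between
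the probabilities of a trajectory and of its time reversal~\cite{LS99}.
Gradenigo, Puglisi and Sarracino computed this functional for granular
fluids~\cite{GPS12}. They found that each wave-vector contributes the
product of a force and a current, as in linear non-equilibrium
thermodynamics~\cite{DEGM}.

The Langevin side of the problem is now well understood. General
expressions are available for systems with even and odd
variables~\cite{SF12} and for the large deviations of linear
systems~\cite{JPS17}. Entropy production has been resolved in
frequency~\cite{SMM21}, studied under partial observation~\cite{LBPVV22}
and Poisson forcing~\cite{LPVV23}, and extended to active field
theories~\cite{N17}. In these works the stochastic equations are the
starting point. It is also known that the elimination of fast variables
can hide part of the dissipation~\cite{CBEA12,KN13}. Particle and field
descriptions have been compared for active and Brownian
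systems~\cite{ACJ22,PGM25,BB26} and, at the level of average flows, for
the Boltzmann equation~\cite{FAE23}. For granular gases, fluctuating
hydrodynamic equations have been obtained from kinetic theory
in~\cite{BMG09,MGT09}, and a deterministic hydrodynamic limit has been
proved in~\cite{ALT20}.

None of these results says whether the formula of Ref.~\cite{GPS12} gives
the irreversibility of the fields \emph{as generated by the particles}.
This does not follow from the validity of the hydrodynamic equations.
Entropy production is an integral over all frequencies. A time asymmetry
too weak to enter those equations can add up to a finite amount, if it is
spread over a band as wide as the collision rate.

Here we answer the question for a stochastic particle model of a driven
granular gas. We obtain
\begin{equation}
\sigma_k=\sigma_k^\hyd+\sigma_k^\kin+o(1)
\end{equation}
for the entropy production rate of a mode, as the Knudsen number tends to
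zero. The first term is that of Ref.~\cite{GPS12}, with all its
coefficients now derived from the particle dynamics. The second, given in
Eq.~\eqref{skin}, is to our knowledge new. It is zero for the two
thermostats of Ref.~\cite{GPS12} and positive for any driving by finite
kicks. Unlike the hidden entropy production of Refs.~\cite{CBEA12,KN13},
it is visible in the hydrodynamic fields themselves.

Section~\ref{hydro} recalls the hydrodynamic result and puts it in
spectral form. Section~\ref{particles} introduces the particle model and
takes the limit of many particles. The central result is stated and
derived in Sec.~\ref{limit}, and applied to the different thermostats in
Sec.~\ref{appl}. Section~\ref{concl} contains our conclusions. Three
Appendices supply the estimates used in the text.

\section{Entropy production in linear fluctuating hydrodynamics}
\label{hydro}

\subsection{Thermodynamic force and current}

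We work in dimension $d\ge2$, with unit mass, mean density and granular
temperature. For a wave-vector of modulus $k\neq0$, let $n$, $u$ and
$\theta=\delta T/c$, with $c=\sqrt{2/d}$, be the Fourier amplitudes of the
density, longitudinal velocity and temperature fluctuations. In a dilute
driven gas, $\phi=(\phi_0,\phi_1,\phi_2)=(n,u,\theta)$ is assumed to obey
\begin{equation}
\dot\phi=A\phi+\xi,\qquad
A=-\begin{pmatrix}0&ik&0\\ ik&g_1&ikc\\ \zeta/c&ikc&g_2\end{pmatrix}.
\label{lang}
\end{equation}
Here $\zeta>0$ is the cooling rate, and $g_1>0$, $g_2>\zeta$ are damping
rates. The density has no noise, and
$\langle\xi_a(t)\xi_b^*(t')\rangle=2D_a\delta_{ab}\delta(t-t')$ for
$a,b=1,2$. For these equations, the result of Ref.~\cite{GPS12} is that
entropy is produced at the rate
\begin{equation}
h\,\Re[n\dot\theta^*]+b.t.,\qquad
h=\frac{cg_1}{D_1}-\frac{cg_2+\zeta/c}{D_2},
\label{gps}
\end{equation}
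where $b.t.$ stands for total time derivatives. We shall need the
polynomial $\Delta(z)=\det(z-A)=z^3+p_2z^2+p_1z+p_0$, with
\begin{equation}
p_2=g_1+g_2,\qquad p_1=(1+c^2)k^2+g_1g_2,\qquad p_0=k^2(g_2-\zeta).
\end{equation}
Its roots have negative real parts, because $p_0,p_2>0$ and
\begin{equation}
H\equiv p_1p_2-p_0=k^2[(1+c^2)g_1+c^2g_2+\zeta]+g_1g_2(g_1+g_2)>0.
\end{equation}

\subsection{Spectral form}
\label{spectral}

Since $\dot n=-iku$, the current in Eq.~\eqref{gps} equals
$\Re[iku\theta^*]$ up to a total derivative. It is therefore natural to
record the pair $X=(u,\theta)$. We describe the detector by
\begin{equation}
dY=X\,ds+\eta\,dW,\qquad 0\le s\le t,
\label{record}
\end{equation}
where $W$ is an independent complex Wiener process with
$\langle dW_a\,dW_b^*\rangle=\delta_{ab}ds$. The parameter $\eta>0$ sets
the time resolution. The reversed record $\overline Y$ is obtained from
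$\dot Y(s)\to{\rm diag}(-1,1)\dot Y(t-s)$, and the entropy production is
\begin{equation}
\Sigma(t)=\ln\frac{P(Y)}{P(\overline Y)},
\label{Sigma}
\end{equation}
with $P$ the density of the record with respect to pure detector noise.
The record accounts for both $k$ and $-k$. We therefore write the
long-time behavior as
\begin{equation}
\langle\Sigma(t)\rangle\simeq2\sigma_kt,\qquad
\ln\langle e^{-\lambda\Sigma(t)}\rangle\simeq G_k(\lambda)\,t,
\qquad 0\le\lambda\le1 .
\label{rates}
\end{equation}

Suppose that $X$ is stationary and Gaussian, with a bounded and integrable
spectral matrix
$S(\omega)=\int ds\,e^{-i\omega s}\langle X(s)X^\dag(0)\rangle$. Its law is
invariant under space translations, which change the phase of $X$, and
under space inversion, which sends $(u,\theta)$ to $(-u^*,\theta^*)$. The
reversed process then has the law of $X^*(t-s)$, whose spectral matrix is
the complex conjugate $S^*(\omega)$.

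Let $W_t(a)$ be the convolution operator with symbol $a$, restricted to
$[0,t]$. A Gaussian integration gives
\begin{equation}
\langle e^{-\lambda\Sigma}\rangle=
\frac{\det[1+\eta^{-2}W_t(S)]}
{\det[1+\eta^{-2}W_t(\lambda S+(1-\lambda)S^*)]} .
\end{equation}
By the Szeg\H{o}-Kac theorem~\cite{K54,BS06},
$t^{-1}\ln\det[1+W_t(a)]\to\int\frac{d\omega}{2\pi}\ln\det(1+a)$ for
bounded, integrable, Hermitian $a$ with $1+a$ uniformly positive. Hence
\begin{equation}
G_k(\lambda)=-\int\frac{d\omega}{2\pi}\ln[1+\lambda(1-\lambda)\Phi],\qquad
\sigma_k=\frac12\int\frac{d\omega}{2\pi}\,\Phi,\qquad
\Phi(\omega)=\frac{4(\Im S_{12})^2}{\det(S+\eta^2)}.
\label{Phi}
\end{equation}
The first formula also holds in a neighborhood of $\lambda=0$, so the
second follows from it by convexity. The expression for $\sigma_k$ is the
analogue, for fields of mixed parity, of the one in Ref.~\cite{SMM21}.

For Eq.~\eqref{lang}, eliminating $n=-ku/\omega$ gives
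$S^\hyd=Z_2^{-1}{\rm diag}(2D_1,2D_2)(Z_2^{-1})^\dag$, with
\begin{equation}
Z_2=\begin{pmatrix}i(\omega-k^2/\omega)+g_1&ikc\\
ikc-k\zeta/(c\omega)&i\omega+g_2\end{pmatrix}.
\label{Z2}
\end{equation}
One finds $\Im S^\hyd_{12}=-2khD_1D_2\omega^2/|\Delta(i\omega)|^2$ and
$\det S^\hyd=4D_1D_2\omega^2/|\Delta(i\omega)|^2$. We use
$\int\frac{d\omega}{2\pi}\omega^2/|\Delta(i\omega)|^2=1/(2H)$ and obtain,
for $\eta\to0$,
\begin{equation}
\Phi^\hyd=\frac{4k^2h^2D_1D_2\,\omega^2}{|\Delta(i\omega)|^2},\qquad
\sigma_k^\hyd=\frac{k^2h^2D_1D_2}{H}=h\,\Re\langle n\dot\theta^*\rangle .
\label{shyd}
\end{equation}
This is the average of Eq.~\eqref{gps}, as it should be. We denote by
$G_k^\hyd$ the generating function~\eqref{Phi} built with $\Phi^\hyd$.

\section{Fluctuating entropy production in the particle dynamics}
\label{particles}

\subsection{The granular gas}

We consider $N$ particles in a fixed periodic box, with positions
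${\bf r}_i$, velocities $v_i$ and $\dot{\bf r}_i=v_i$. The thermostat acts
independently on each velocity, with generator
\begin{equation}
\cT\psi=-\gamma\,v\cdot\nabla\psi+\frac\Gamma2\nabla^2\psi
+\int[\psi(v+w)-\psi(v)]\,m(dw).
\label{thermo}
\end{equation}
It consists of a friction $\gamma\ge0$, a white noise of strength
$\Gamma\ge0$, and kicks $w$ delivered at rate $m(dw)$. The measure $m$ is
finite, isotropic and of bounded support. We set
\begin{equation}
\Lambda=\Gamma+\int w_1^2\,m(dw),\qquad m_4=\int|w|^4\,m(dw).
\end{equation}
The thermostats of Refs.~\cite{PLMPV98,NETP99}, used in
Ref.~\cite{GPS12}, correspond to $m=0$.

Each pair collides at rate $\chi({\bf r}_i-{\bf r}_j)/(N\eps)$, where
$\chi\ge0$ is smooth and even, with unit average over the box. Thus $\eps$
is the mean free time. In a collision, $(v,v')$ becomes
\begin{equation}
v_*=v-\beta[(v-v')\cdot\hat n]\hat n,\qquad v'_*=v+v'-v_*,\qquad
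\beta=\frac{1+\alpha}2,
\end{equation}
with $\hat n$ a uniformly distributed unit vector and $\alpha<1$ the
restitution coefficient. This is a particle version of the inelastic
Maxwell model~\cite{BCG00}, in which the collision rate does not depend on
the velocities. The cooling rate and the stationary temperature are
\begin{equation}
\zeta=\frac{1-\alpha^2}{2d\,\eps},\qquad T=\frac{\Lambda}{2\gamma+\zeta}=1,
\end{equation}
the last equality being our choice of units. In Appendix~\ref{appA} we show
that the Boltzmann equation of the model has a homogeneous, isotropic
stationary solution $f(v)$ with all moments finite.

\subsection{Entropy production functional}

The reverse of an inelastic collision never occurs, so the entropy
production of the complete trajectory is infinite. We study that of the
fields
\begin{equation}
\phi_a=\frac1{\sqrt N}\sum_ie^{-i{\bf k}\cdot{\bf r}_i}e_a(v_i),\qquad
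e_0=1,\quad e_1=v_1,\quad e_2=\frac{v^2-d}{\sqrt{2d}},
\end{equation}
where $v_1$ is the component along ${\bf k}$. They are the microscopic
versions of $n,u,\theta$. The particles start at time $-t_0$,
independently, with uniform positions and velocities drawn from $f$. The
record and its entropy production are again given by Eqs.~\eqref{record}
and~\eqref{Sigma}, although $X=(\phi_1,\phi_2)$ is now neither Gaussian nor
Markovian. The rates~\eqref{rates} are defined by letting $N\to\infty$,
then $t_0\to\infty$, and finally $t\to\infty$.

\subsection{Many particles}

Let $\E$ denote the average over $\hat n$ and over independent velocities
with law $f$. We write $\delta\psi=\psi(v_*)-\psi(v)$ and
$\delta'\psi=\psi(v'_*)-\psi(v')$, and let $\hat\chi$ be the Fourier
coefficient of $\chi$ at ${\bf k}$. The linearized Boltzmann operator,
acting on observables $e^{-i{\bf k}\cdot{\bf r}}\psi(v)$, is
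\begin{equation}
\cL=-ikv_1+\cT+\frac{\cK-1}{\eps},\qquad
\cK\psi(v)=\E[\psi(v_*)+\hat\chi\,\delta'\psi\,|\,v].
\end{equation}
The noise acting on two such observables has covariance per unit time
\begin{equation}
\cB(\psi,\tilde\psi)=\Gamma\,\E[\nabla\psi\cdot\nabla\tilde\psi^*]
+\int m(dw)\,\E[\delta_w\psi\,\delta_w\tilde\psi^*]
+\frac1\eps\E[\delta\psi\,(\delta\tilde\psi+\hat\chi\,\delta'\tilde\psi)^*],
\label{B}
\end{equation}
where $\delta_w\psi=\psi(v+w)-\psi(v)$.

In Appendix~\ref{appB} we prove that, as $N\to\infty$, the fields converge
to the Gaussian process
\begin{equation}
\phi_a(s)=\Xi\big(e^{(s+t_0)\cL}e_a\big)
+\int_{-t_0}^sdM_{s'}\big(e^{(s-s')\cL}e_a\big).
\label{clt}
\end{equation}
Here $\Xi(\psi)$ has variance $\E|\psi|^2$, and $M$ is an independent Wiener
process with covariance $\cB$. We also prove that $\langle\Sigma\rangle$
and $\langle e^{-\lambda\Sigma}\rangle$ converge along with the fields.

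Suppose that $\psi_s=e^{s\cL}e_a$ satisfies the stability condition
\begin{equation}
\int_0^\infty ds\,\big[\E|\psi_s|^2+\cB(\psi_s,\psi_s)\big]<\infty .
\label{stab}
\end{equation}
Then, as $t_0\to\infty$, the process~\eqref{clt} converges in mean square
on $[0,t]$ to a stationary one, with
\begin{equation}
S_{ab}(\omega)=\cB\big((i\omega-\cL)^{-1}e_a,(i\omega-\cL)^{-1}e_b\big).
\label{Skin}
\end{equation}
When this matrix is bounded, Eqs.~\eqref{Phi} and~\eqref{Skin} give the
entropy production of the gas exactly, without any expansion in gradients.
Both conditions are verified below for small $\eps$.

\section{Hydrodynamic limit}
\label{limit}

\subsection{Hydrodynamic and kinetic contributions}

We keep the thermostat and $\zeta>0$ fixed and let $\eps\to0$, so that the
collisions become nearly elastic. The wave-vector, the kernel $\chi$ and
the resolution may depend on $\eps$ in any way compatible with
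\begin{equation}
y\equiv k^2\eps\le y_1,\qquad \gamma+y\ge y_0,\qquad
1-\hat\chi\le\eps^2,\qquad k\eta\to0,
\label{hyp}
\end{equation}
where $y_0,y_1>0$ are arbitrary constants. The first condition allows
viscous damping to be comparable with cooling, while the Knudsen number
$\kappa=k\eps$ vanishes. The second keeps the modes damped. The third makes
the collisions local. The last says that the detector resolves a period of
sound, and $\eta$ may vanish arbitrarily fast.

We introduce the numbers
\begin{equation}
b_1=\frac{2(d-1)}d,\qquad b_2=\frac{d+2}d,\qquad
\ell_1=\frac2{d+2},\qquad \ell_2=\frac{2(d-1)}{d(d+2)},
\end{equation}
so that $\eps b_1/\ell_1$ is the longitudinal viscosity and
$\eps b_2/\ell_2$ the thermal diffusivity. We then define
\begin{align}
g_1&=\gamma+\frac{yb_1}{\ell_1},&
D_1(x)&=\frac\Lambda2+\frac{yb_1\ell_1}{\ell_1^2+x^2},\nonumber\\
g_2&=2\gamma+\zeta+\frac{yb_2}{\ell_2},&
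D_2(x)&=\Lambda+\frac{m_4}{4d}+\frac{yb_2\ell_2}{\ell_2^2+x^2}.
\label{coeff}
\end{align}
The hydrodynamic quantities of Sec.~\ref{hydro} are from now on evaluated
with these $g_a$ and with $D_a=D_a(0)$.

Our central result is the following. \emph{Under the
conditions~\eqref{hyp}, the rates~\eqref{rates} of the particle system
exist for small $\eps$ and satisfy}
\begin{equation}
\sigma_k=\sigma_k^\hyd+\sigma_k^\kin+o(1),\qquad
G_k(\lambda)=G_k^\hyd(\lambda)-2\lambda(1-\lambda)\sigma_k^\kin+o(1),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\sigma_k^\kin=\frac{y\,m_4^2}{2\pi d^3}\int_{-\infty}^\infty
\frac{\ell_2^2\,dx}{(\ell_2^2+x^2)^2\,
[2D_1(x)+(\eta/\eps)^2x^2]\,[2D_2(x)+(\eta/\eps)^2x^2]} .
\label{skin}
\end{equation}

The rest of this section contains the proof. Constants $C$ and symbols
$O(\cdot)$ are uniform under~\eqref{hyp}. We use $k\kappa=y\le y_1$ and,
since the box is fixed, $\eps\le C\kappa$.

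\subsection{Elimination of the fast variables}

We combine the projection method~\cite{Z01} with a truncation to finitely
many velocity moments~\cite{G49}, and then control the remainder.

Let $f_0$ be the Maxwellian at unit temperature and $(\cdot,\cdot)$ the
scalar product of $L^2(f_0)$. We only need functions that are even in each
transverse component of $v$, a class preserved by $\cL$. Let $\Pi$ be the
orthogonal projector onto $e_0,e_1,e_2$, and let $L$ be the operator
$1-\cK$ evaluated at $\alpha=1$, $\hat\chi=1$, $f=f_0$. At these values,
$(\psi,L\psi)=\frac14\E|\delta\psi+\delta'\psi|^2$. Hence $L\ge0$, and its
kernel is the range of $\Pi$. Moreover, $L$ is symmetric and does not raise
the degree of a polynomial, so it preserves the Hermite degree.

Free streaming acts as
\begin{equation}
v_1e_0=e_1,\qquad v_1e_1=e_0+ce_2+j_1,\qquad v_1e_2=ce_1+j_2,
\end{equation}
where
\begin{equation}
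j_1=v_1^2-\frac{v^2}d,\qquad j_2=\frac{v_1(v^2-d-2)}{\sqrt{2d}}
\end{equation}
are the stress and the heat flux. Gaussian integration gives
$(j_a,j_b)=b_a\delta_{ab}$. Averaging the leading monomials over $\hat n$
gives $Lj_a=\ell_aj_a$.

On the space $\cP$ of polynomials of degree at most five, we write
\begin{equation}
\cL=-ikv_1-\frac L\eps+\cV .
\end{equation}
The operator $\cV$ commutes with rotations and does not raise the degree.
It is bounded uniformly in $\eps$, because $1-\alpha$, $1-\hat\chi$ and the
differences between the moments of $f$ and $f_0$ are all $O(\eps)$
(Appendix~\ref{appA}). By isotropy it leaves the range of $\Pi$ invariant.
A direct computation, with $\Lambda=2\gamma+\zeta$, gives
\begin{equation}
\cV e_0=0,\qquad \cV e_1=-\gamma e_1+O(\eps),\qquad
\cV e_2=-(2\gamma+\zeta)e_2-\frac\zeta ce_0+O(\eps).
\label{V}
\end{equation}

Take $\Re z\ge0$ and put $\rho=1/(1+\eps|z|)$. A tilde will denote the
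compression of an operator to $(1-\Pi)\cP$. On this finite-dimensional
space $L$ is strictly positive, so $\|(\eps z+L)^{-1}\|\le C\rho$. For
$a=1,2$ we define
\begin{equation}
\varphi_a=-i\kappa\,\big(\eps z+L+i\kappa\tilde v_1-\eps\tilde\cV\big)^{-1}j_a
=-\frac{i\kappa}{\ell_a+\eps z}\,j_a+O(\kappa^2\rho^2).
\label{corr}
\end{equation}
The expansion is the Neumann series in $i\kappa\tilde v_1-\eps\tilde\cV$.
By construction, $(z-\cL)(e_a+\varphi_a)$ is a combination of
$e_0,e_1,e_2$ plus a remainder $r_a$, the Hermite component of degree six
of $ikv_1\varphi_a$. Now $j_a$ has degree at most three, and only
$\kappa\tilde v_1$ raises the degree. The component of degree five of
$\varphi_a$ is therefore $O(\kappa^3\rho^3)$, and
\begin{equation}
r_a=O(k\kappa^3\rho^3)=O(\kappa^2\rho^3).
\label{rem}
\end{equation}

To remove the remainder we need one estimate on the full operator. In
Appendix~\ref{appC} we define a norm $\|\cdot\|$, which controls three
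derivatives with a polynomial weight, and prove that
\begin{equation}
\cR=(\eps z-\eps\cL+\Pi)^{-1}\quad\text{exists and}\quad\|\cR\|\le C
\qquad\text{for }\Re z\ge0 .
\label{res}
\end{equation}
Since $(z-\cL)\eps\cR=1-\Pi\cR$, the functions $\psi_0=e_0$ and
$\psi_a=e_a+\varphi_a-\eps\cR r_a$ satisfy exactly
\begin{equation}
(z-\cL)\psi_a=\sum_{b=0}^2Z_{ab}(z)\,e_b .
\end{equation}
The first row of $Z$ is $(z,ik,0)$. For $a=1,2$,
\begin{equation}
Z_{ab}=z\delta_{ab}+ik(e_b,v_1e_a)-(e_b,\cV e_a)
+\delta_{ab}\frac{yb_a}{\ell_a+\eps z}+O(\kappa).
\end{equation}
Comparing with Eqs.~\eqref{lang}, \eqref{coeff} and~\eqref{V}, we obtain
\begin{equation}
Z=z-A+E,\qquad \|E\|\le C\big[\kappa+\min(1,\eps|z|)\big],
\label{Z}
\end{equation}
and the first row of $E$ vanishes.

The matrix $A$ is stable uniformly under~\eqref{hyp}, in the sense that,
with $c_s^2=1+c^2$ and $\Re z\ge0$,
\begin{equation}
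\|(z-A)^{-1}\|\le C,\qquad
C|\Delta(i\omega)|\ge(1+|\omega|)(1+|\omega-c_sk|)(1+|\omega+c_sk|).
\label{unif}
\end{equation}
For bounded $k$ this follows from $p_0,p_2,H>0$ by compactness. For large
$k$, $A$ is a bounded perturbation of an antihermitian matrix with the
simple eigenvalues $0,\pm ic_sk$. Its eigenvectors are then asymptotically
orthonormal. Up to $O(1/k)$, the real parts of its eigenvalues are
$-(g_2-\zeta)/c_s^2$ and $-(c_s^2g_1+c^2g_2+\zeta)/(2c_s^2)$, and both are
bounded away from zero.

We now fix the intermediate frequency $\Omega=\eps^{-3/5}$, for which
$k\ll\Omega\ll1/\eps$. For $|z|\le\Omega$ we have $E=O(\eps\Omega)$, while
for $|z|\ge\Omega$ we have $Z=z+O(k)$. Thus $Z$ is invertible in the whole
half plane. The function $\sum_b(Z^{-1})_{ab}\psi_b$ is analytic there and
is $O(1/(1+|z|))$ at fixed $\eps$. For large $\Re z$ it coincides with the
Laplace transform of $e^{s\cL}e_a$. The Paley-Wiener theorem then gives the
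stability condition~\eqref{stab}. The spectral matrix of the three fields
is bounded and equals
\begin{equation}
Z^{-1}B\,(Z^{-1})^\dag,\qquad B_{ab}=\cB(\psi_a,\psi_b),\qquad z=i\omega .
\label{SZ}
\end{equation}
The first row and column of $B$ vanish.

\subsection{Effective noise}

We put $x=\eps\omega$ and evaluate $B$. Since
$|\cB(\psi,\tilde\psi)|\le C\eps^{-1}\|\psi\|\|\tilde\psi\|$, the terms
$\eps\cR r_a$ contribute only $O(\kappa^2\rho^3)$. On $\cP$ we write
\begin{equation}
\cB(\psi,\tilde\psi)=\frac2\eps(\tilde\psi,L\psi)+\cB_0(\psi,\tilde\psi).
\label{split}
\end{equation}
The form $\cB_0$ is real and rotation invariant, and it is uniformly
bounded for the same reason as $\cV$.

The first term involves only the $\varphi_a$. Dropping $\eps\tilde\cV$ in
Eq.~\eqref{corr} changes $\varphi_a$ by $O(\eps\kappa\rho^2)$, and hence
changes this term by $O(\kappa^2\rho^3)$. We are left with
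$\varphi_a=-i\kappa Qj_a$, where $Q=(ix+L+i\kappa\tilde v_1)^{-1}$. The
operator $Q$ is complex symmetric and satisfies $2Q^\dag LQ=Q+Q^\dag$.
Therefore
\begin{equation}
\frac2\eps(\varphi_b,L\varphi_a)=2y\,\Re(j_b,Qj_a)
=\delta_{ab}\frac{2yb_a\ell_a}{\ell_a^2+x^2}+O(\kappa).
\label{fdt}
\end{equation}
This matrix is \emph{exactly real}, as the reversibility of elastic
collisions requires. The point matters, because an imaginary part of order
$\kappa$ would contribute to the entropy production.

For the second term we need five matrix elements. Rotation invariance gives
\begin{equation}
\cB_0(e_1,e_2)=\cB_0(j_1,e_2)=0 .
\end{equation}
Collisions conserve momentum and change the energy only by $O(\eps)$, so
they contribute $O(\eps)$ to the other three. For the thermostat we use
$\E[\partial_1j_2]=0$ and $\E[\delta_wj_2]=w_1w^2/\sqrt{2d}$, and find
\begin{equation}
\cB_0(e_1,e_1)=\Lambda+O(\eps),\qquad
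\cB_0(e_2,e_2)=2\Lambda+\frac{m_4}{2d}+O(\eps),\qquad
\cB_0(e_1,j_2)=\frac{m_4}{d\sqrt{2d}}+O(\eps).
\label{B0}
\end{equation}
Inserting Eq.~\eqref{corr} and collecting the terms, we obtain for
$a,b=1,2$
\begin{equation}
B_{ab}=2D_a(x)\delta_{ab}+O(\kappa),\qquad
\Im B_{12}=\frac{m_4}{d\sqrt{2d}}\,\frac{\kappa\,\ell_2}{\ell_2^2+x^2}
+O(\kappa^2\rho).
\label{noise}
\end{equation}

\subsection{Integration over frequencies}

It is convenient to estimate $\sqrt\Phi$ in $L^2(d\omega)$. We treat the
two sides of $\Omega$ separately.

\subsubsection{Hydrodynamic frequencies, $|\omega|\le\Omega$}

Let $R=(i\omega-A)^{-1}$, so that $Z^{-1}=R(1+ER)^{-1}$. The first row of
$E$ is zero, so $(1+ER)^{-1}$ maps the plane spanned by the two noises into
itself. On that plane,
\begin{equation}
(1+ER)^{-1}B\,[(1+ER)^{-1}]^\dag={\rm diag}(2D_1,2D_2)+O(\eps\Omega)
\end{equation}
by Eqs.~\eqref{Z}, \eqref{unif} and~\eqref{noise}. As Hermitian forms,
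$S+\eta^2$ therefore lies between $(1\pm C\eps\Omega)(S^\hyd+\eta^2)$.

The quantity $\Phi$ is unchanged by a real linear change of the two
recorded fields. Choose one that turns the real part of $S^\hyd+\eta^2$
into the identity, and let $\pm ib$ be the remaining off-diagonal entries.
The hydrodynamic value of $\sqrt\Phi$ at resolution $\eta$ is then
$\sqrt{\Phi^\hyd_\eta}=2|b|/\sqrt{1-b^2}$. Passing to $S$ changes the
numerator by $O(\eps\Omega)$ and the determinant by a factor
$1+O(\eps\Omega)$. Hence
\begin{equation}
\Big|\sqrt\Phi-\sqrt{\Phi_\eta^\hyd}\Big|
\le C\eps\Omega\Big(1+\sqrt{\Phi_\eta^\hyd}\Big).
\end{equation}
By Eq.~\eqref{unif}, $\Phi^\hyd_\eta\le\Phi^\hyd\le C$, and the integral of
$\Phi^\hyd$ is bounded. The squared $L^2$ norm of the error is thus
$O(\eps^2\Omega^3)=O(\eps^{1/5})$.

It remains to remove $\eta$. Take a large constant $K$. For
$k/K\le|\omega|\le Kk$, Eq.~\eqref{Z2} gives
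$\|(S^\hyd)^{-1}\|\le CK^2k^2$, so $\Phi^\hyd_\eta/\Phi^\hyd\to1$ uniformly
because $k\eta\to0$. Outside this range, Eq.~\eqref{unif} shows that the
integral of $\Phi^\hyd$ is $O(1/K)$. Letting $K\to\infty$, we conclude that
$\Phi-\Phi^\hyd$ tends to zero in $L^1(|\omega|\le\Omega)$.

\subsubsection{Kinetic frequencies, $|\omega|\ge\Omega$}

We eliminate $n=-ku/\omega$ using the first row of $Z$. By Eqs.~\eqref{Z2}
and~\eqref{Z}, the remaining $2\times2$ matrix is
$i\omega[1+F+O(1/|\omega|)]$, where $F$ is \emph{real} and
$F=O(k/\Omega)=o(1)$. Therefore
\begin{equation}
\omega^2S=(1+F)^{-1}B\,[(1+F)^{-1}]^{\rm T}+O(1/|\omega|),\qquad
\omega^2\,\Im S_{12}=\frac{\Im B_{12}}{\det(1+F)}+O(1/|\omega|).
\end{equation}
Together with Eq.~\eqref{noise}, this gives
\begin{equation}
\sqrt\Phi=[1+o(1)]\sqrt{\Phi^\kin}+O(\kappa^2\rho+1/|\omega|),
\end{equation}
where
\begin{equation}
\Phi^\kin=\frac{2\kappa^2m_4^2}{d^3}\,
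\frac{\ell_2^2}{(\ell_2^2+x^2)^2\,[2D_1(x)+\eta^2\omega^2]\,
[2D_2(x)+\eta^2\omega^2]} .
\end{equation}
The squared $L^2$ norm of the additive error is
$O(\kappa^4/\eps+1/\Omega)$, which vanishes. The main term is only of order
$\kappa^2$, but it extends over a band of width $1/\eps$, and
$\kappa^2/\eps=y$. Indeed,
$\frac12\int\frac{d\omega}{2\pi}\Phi^\kin$ is exactly
Eq.~\eqref{skin}. Thus $\Phi-\Phi^\kin$ tends to zero in
$L^1(|\omega|\ge\Omega)$.

Finally, the integral of $\Phi^\hyd$ over $|\omega|\ge\Omega$ is
$O(k^2/\Omega^3)$, and that of $\Phi^\kin$ over $|\omega|\le\Omega$ is
$O(\kappa^2\Omega)$. Both vanish, which proves the first of
Eqs.~\eqref{main}. The second follows because
$\ln[1+\lambda(1-\lambda)\Phi]$ is Lipschitz in $\Phi\ge0$ and
$\sup\Phi^\kin\to0$.

\section{Applications to driven granular fluids}
\label{appl}

\subsection{White-noise thermostats}

For $m=0$ the kinetic term is zero. This covers the bath at finite
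temperature $T_b$, with $\Gamma=2\gamma T_b$, and the bath without
friction, $\gamma=0$. In the variable $\delta T=c\theta$, the
amplitudes~\eqref{coeff} are those assumed in Ref.~\cite{GPS12}. The matrix
$A$ is the dilute form of the one used there, with the transport
coefficients and the cooling law of the Maxwell model.

Since $D_1=g_1+\zeta/2$ and $D_2=g_2$, Eq.~\eqref{main} becomes
\begin{equation}
\sigma_k=\frac{k^2\zeta^2\,(2D_1+c^2D_2)^2}{4c^2D_1D_2H}+o(1).
\end{equation}
The product of force and current in Eq.~\eqref{gps} is thus the measured
entropy production, and $G^\hyd_k$ is the measured generating function.
This holds however fine the resolution, even far below the mean free time,
where Eq.~\eqref{lang} no longer describes the fields. The reason is the
identity $\E[\partial_1j_2]=0$: the momentum injected by white noise is
uncorrelated with the heat flux injected at the same time.

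\subsection{Finite kicks}

A kick $w$ gives a particle a momentum $w_1$ and, on average, a heat flux
proportional to $w_1w^2$. This flux displaces energy during the
\emph{following} mean free time. A jump of the velocity field is therefore
followed, and not preceded, by a correlated change of the temperature
field. The effect is described by $\Im B_{12}$ in Eq.~\eqref{noise}. It is
of first order in the Knudsen number, and so it is absent from
Eq.~\eqref{lang}.

For a slow detector, $\eps\ll\eta\ll1/k$, the integral~\eqref{skin}
vanishes and the hydrodynamic result is recovered. For a fast detector,
$\eta\ll\eps$, at fixed $y>0$, it tends to a positive limit whenever
$m_4>0$. Within the family~\eqref{thermo}, \emph{the hydrodynamic formula
holds at full resolution if and only if the driving has no jumps}.
Equation~\eqref{skin} gives the whole crossover between the two cases.

Let us examine the fast detector, taking $\eps\to0$ first. For small $y$,
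\begin{equation}
\sigma_k^\kin\simeq\frac{y\,m_4^2}{4d^3\ell_2\Lambda\,(2\Lambda+m_4/2d)} .
\end{equation}
For large $y$ the integral is dominated by $|x|\sim\sqrt y$, and
$\sigma_k^\kin\propto y^{-1/2}$. The force, on the other hand, is
\begin{equation}
h=-\frac{c\zeta}{2D_1}-\frac1{D_2}\Big(\frac\zeta c-\frac{c\,m_4}{4d}\Big),
\end{equation}
so that $\sigma_k^\hyd=O(1/y)$. At short hydrodynamic wavelengths, most of
the irreversibility of the fields therefore comes from the kinetic term.

The discrepancy can also be complete. Making the kicks rarer and stronger
increases $m_4$ at fixed $\Lambda$. The force then goes from a negative
value at $m_4=0$ to the positive limit $c(1-\zeta/2D_1)$. For each $y>0$
there is thus a thermostat with $h=0$. Its hydrodynamic equations predict
zero entropy production for that mode, whereas the particles produce
$\sigma_k^\kin>0$.

\section{Conclusions}
\label{concl}

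We have derived the entropy production of the velocity and temperature
modes of a granular gas from the dynamics of its particles. For white-noise
driving, the force-current formula of fluctuating hydrodynamics is exact in
the hydrodynamic limit. For driving with jumps, it must be supplemented by
a term of the same order, fixed by the fourth moment of the kicks. In that
case, the entropy production of the limiting equations is not the limit of
the entropy production. The additional term enters the generating function
as a parabola and preserves the symmetry $\lambda\to1-\lambda$.

The proof relies on a collision rate independent of the velocities, on
collisions of negligible range, and on taking $N\to\infty$ before the long
time limit. It does not cover hard spheres, dense fluids or the homogeneous
cooling state. The mechanism requires only a correlation between injected
momentum and injected heat flux, so we expect it to operate for hard
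spheres as well. This remains to be established.

\appendix

\section{}
\label{appA}

Here we construct $f$ and estimate its moments. For $p\ge2$, let
\begin{equation}
\Theta_p=\E\Big[\big(1-(2\beta-\beta^2)\hat n_1^2\big)^{p/2}
+|\beta\hat n_1|^p\Big].
\end{equation}
We have $\Theta_2=1-\zeta\eps$. For $p>2$ we have $\Theta_p<1$, and this
remains true at $\alpha=1$ because $d\ge2$.

The stationary equation is $\E[\cT\psi]+\eps^{-1}\E[\delta\psi]=0$. It says
that $f$ is a fixed point of the following map: draw $v,v'$ independently,
let them collide, and evolve $v_*$ with the thermostat during an
exponential time of mean $\eps$. Following Tanaka~\cite{T78,BC07}, we
couple two centered laws and use the same $\hat n$ and the same noise for
both. The mean square distance is then multiplied by at most $\Theta_2<1$.
The map is thus a contraction in the quadratic Wasserstein distance. Its
fixed point is isotropic and has $\E v^2=d$.

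For an isotropic law with moments $M_{2j}=\E|v|^{2j}$, the average
$\E|v_*|^{2j}$ equals $\Theta_{2j}M_{2j}$ plus a polynomial in the lower
moments. Likewise, $\E\,\cT|v|^{2j}$ equals $-2j\gamma M_{2j}$ plus lower
moments. By induction on $j$, all moments stay bounded when the map is
iterated starting from $f_0$. At the fixed point they satisfy
\begin{equation}
(1-\Theta_{2j}+2j\gamma\eps)M_{2j}=\text{polynomial in }M_2,\dots,M_{2j-2},
\qquad j\ge2,
\end{equation}
with coefficients smooth in $\alpha$ and $\eps$. At $\eps=0$, $\alpha=1$,
this recursion is solved by the moments of $f_0$. Each moment of $f$
therefore differs from its Maxwellian value by $O(\eps)$. In particular,
$f\to f_0$ weakly.

\section{}
\label{appB}

In this Appendix we take $N\to\infty$, keeping all other parameters fixed.

\emph{Convergence of the fields.} We use the Hilbert space method of
Refs.~\cite{FM97,M98}. Let $F_s$ be the empirical measure of positions and
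velocities, and let $\Xi_s=\sqrt N(F_s-f)$. For a test function
$\Psi({\bf r},v)$, It\^o's formula gives
\begin{equation}
d\Xi_s(\Psi)=\Xi_s(\cT_0\Psi)\,ds
+\tfrac12\big[\Xi_s\otimes(F_s+f)\big]({\mathcal C}\Psi)\,ds+dM_s(\Psi).
\label{ito}
\end{equation}
Here $\cT_0=v\cdot\nabla_{\bf r}+\cT$ and $M$ is a martingale. The function
${\mathcal C}\Psi$ is $\eps^{-1}\chi({\bf r}-{\bf r}')$ times the change of
$\Psi({\bf r},v)+\Psi({\bf r}',v')$ in a collision, averaged over $\hat n$.
It is symmetric and vanishes on the diagonal. Since $|v_*|\le|v|+|v'|$,
Gronwall's lemma bounds all velocity moments on finite time intervals,
uniformly in $N$.

Let $|\Psi|_l$ be the smallest constant such that all derivatives of $\Psi$
up to order $l$ are bounded by $|\Psi|_l(1+v^2)$. The semigroup
$e^{s\cT_0}$ is bounded in these norms for bounded $s$. As a function of
the first particle, $|{\mathcal C}\Psi|_l\le C(1+v'^2)|\Psi|_l$.

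Let $\mathcal H$ be the Sobolev space of order $d+2$ on phase space, with
weight $(1+v^2)^{-d-3}$. By Sobolev embedding, an orthonormal basis
$\Psi_i$ of $\mathcal H$ has $\sum_i(|\Psi_i|^2+|\nabla\Psi_i|^2)$ bounded
by a polynomial in $|v|$. Burkholder's inequality then shows that
\begin{equation}
J=\|\Xi_{-t_0}\|_{{\mathcal H}'}+\sup_s\|M_s\|_{{\mathcal H}'}
\end{equation}
has moments of all orders, bounded uniformly in $N$.

We write Eq.~\eqref{ito} in Duhamel form with $e^{s\cT_0}$ and integrate
the stochastic term by parts. This costs two derivatives and one power of
$v$, so that term is bounded by $CJ|\Psi|_{d+4}$. On the event
$\sup_sF_s(v^2)\le K$, Gronwall's lemma gives
\begin{equation}
\sup_s|\Xi_s(\Psi)|\le C_KJ\,|\Psi|_{d+4}\qquad\text{for all }\Psi .
\label{apriori}
\end{equation}
The drift of $F_s(v^2)$ is bounded above by a constant, and its initial
deviation and martingale part are at most $CJ/\sqrt N$. For large $K$, the
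complementary event thus has probability $O(N^{-j})$ for every $j$. On that
event we use $|\phi_a|\le C\sqrt NF_s(1+v^2)$. It follows that the fields
have fourth moments bounded uniformly in $N$.

Next we write
$\frac12\Xi\otimes(F+f)=\Xi\otimes f+\Xi\otimes\Xi/(2\sqrt N)$.
Equation~\eqref{apriori}, applied in each variable, bounds the last term by
$CJ^2|\Psi|_{2d+8}/\sqrt N$. The remaining linear part of
Eq.~\eqref{ito} is $\cL$. The functions
$e^{-i{\bf k}\cdot{\bf r}}e^{s\cL}e_a$ are bounded in every norm
$|\cdot|_l$. Using them as test functions gives Eq.~\eqref{clt} at finite
$N$, with an error that vanishes in probability, uniformly in $s$.

The first term of Eq.~\eqref{clt} is a normalized sum of independent
variables. The second is a martingale integral with jumps of order
$N^{-1/2}$, whose bracket converges to the one given by Eq.~\eqref{B},
because $F_s\to f$. The ordinary and the martingale central limit
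theorems~\cite{EK86} give convergence at any finite set of times. Both
terms have mean square increments $O(|s-s'|)$, so the convergence holds in
law in $L^2(0,t)$.

\emph{Convergence of the entropy production.} Gaussian noise makes
likelihoods continuous in the signal, an idea also used in
Ref.~\cite{PW16}. The density of the record is the average over $X$ of
\begin{equation}
P_X(Y)=\exp\Big[\frac1{\eta^2}\Big(2\Re\!\int X^\dag dY-\|X\|_2^2\Big)\Big].
\end{equation}
The $L^1$ distance between $P_X$ and $P_{X'}$ is at most
$\min(2,C\|X-X'\|_2/\eta)$. If the signals converge in law, we can couple
them so that they converge almost surely, and then $P$ converges in $L^1$.
This implies the convergence of $\Sigma$ in law, and of
$\langle e^{-\lambda\Sigma}\rangle=\int P(Y)^{1-\lambda}P(\overline Y)^\lambda$.

By translation invariance $\langle X\rangle=0$. Jensen's inequality then
bounds both $\ln P(Y)$ and $\ln P(\overline Y)$ from below by
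$-\langle\|X\|_2^2\rangle/\eta^2$. For an upper bound, condition on the
true signal $X$. The ratios $P(Y)/P_X(Y)$ and $P(\overline Y)/P_X(Y)$ have
unit mean, so their logarithms have exponential upper tails. Moreover,
$\ln P_X(Y)$ is Gaussian, with mean $\|X\|_2^2/\eta^2$ and twice this
variance. Hence
\begin{equation}
\langle\Sigma^2\rangle\le C\big(1+\langle\|X\|_2^4\rangle\big),
\end{equation}
and $\langle\Sigma\rangle$ converges as well. The same argument applies to
the limit $t_0\to\infty$.

\section{}
\label{appC}

Here we prove Eq.~\eqref{res} for small $\eps$ and $\kappa$. We split the
collision operator into a contracting and a compact part, in the spirit of
Ref.~\cite{GMM17}. With $U(v)=(1+|v|/v_0)^6$, we define
\begin{equation}
\|\psi\|=\|\psi\|_0+\|\psi\|_3,\qquad
\|\psi\|_j=\sup_{v,\,|\hat e|=1}\frac{|(\hat e\cdot\nabla)^j\psi(v)|}{U(v)} .
\end{equation}
First and second derivatives are controlled by interpolation.

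The derivatives of $v_*$ and $v_*'$ with respect to $v$ are
$1-\beta\hat n\hat n^{\rm T}$ and $\beta\hat n\hat n^{\rm T}$. Also,
$U(v_*)$ and $U(v_*')$ are at most $U(v)U(v')$. Hence
\begin{equation}
\|\cK\psi\|_3\le\Theta_3\,\E[U]\,\|\psi\|_3 .
\end{equation}
We fix $v_0$ so large that $\Theta_3\E[U]$ is below one, uniformly in small
$\eps$.

For the undifferentiated part, note that
$\E[U(v_*)+U(v'_*)+U(v')\,|\,v]/U(v)$ tends to $\Theta_6<1$ as
$|v|\to\infty$. For bounded $v$, large values of $v'$ contribute an
arbitrarily small multiple of $\|\psi\|_0$, and the same is true of the
tails in $\Pi\psi$. There are thus constants $\Theta<1$ and $v_{\max}$,
independent of $\eps$, such that
\begin{equation}
\|(\cK-\Pi)\psi\|\le\Theta\|\psi\|+C\sup_{|v|\le v_{\max}}|\psi(v)| .
\label{LY}
\end{equation}

Let $\mathcal J$ be the kick term of $\cT$, which is bounded, and let
$\cL_0=-ikv_1+\cT-\mathcal J$. The Feynman-Kac formula represents
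$\cR_0=(1+\eps z-\eps\cL_0)^{-1}$ as
\begin{equation}
\cR_0\psi(v)=\int_0^\infty ds\,e^{-(1+\eps z)s}
\Big\langle e^{-i\kappa\int_0^sV_1(\eps s')ds'}\,\psi(V(\eps s))\Big\rangle ,
\end{equation}
where $V$ is the Ornstein-Uhlenbeck process started at $v$. This process is
affine in $v$, with slope at most one, and a derivative of the phase gives
a factor of modulus at most $\kappa s$. Therefore $\|\cR_0\|\le1+o(1)$ as
$\eps,\kappa\to0$, uniformly for $\Re z\ge0$.

The equation $(\eps z-\eps\cL+\Pi)\psi=g$ is equivalent to
$\psi=\cR_0[(\cK-\Pi+\eps{\mathcal J})\psi+g]$. With Eq.~\eqref{LY}, this
gives
\begin{equation}
\|\psi\|\le C\Big(\|g\|+\sup_{|v|\le v_{\max}}|\psi(v)|\Big).
\label{almost}
\end{equation}
Suppose that the last term could not be dropped. There would then be a
sequence of solutions with $\|\psi\|=1$, $\|g\|\to0$ and
$\eps,\kappa\to0$. By the Arzel\`a-Ascoli theorem, a subsequence converges
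locally, with two derivatives, to a function $\psi_\infty$ of polynomial
growth. Equation~\eqref{almost} shows that $\psi_\infty\ne0$.

Along this subsequence $\eps(\cL_0+{\mathcal J})\psi\to0$ pointwise, and
$\cK\psi\to(1-L)\psi_\infty$ by Appendix~\ref{appA}. The equation then
forces $\eps z$ to converge to some $z_\infty$ with $\Re z_\infty\ge0$, and
\begin{equation}
(z_\infty+L+\Pi)\psi_\infty=0 .
\end{equation}
This is impossible, since $(\psi,(L+\Pi)\psi)>0$ for every nonzero
$\psi\in L^2(f_0)$ of our symmetry class. Hence $\|\psi\|\le C\|g\|$.

Finally, $\cR$ exists for large $\Re z$ by a Neumann series. The uniform
bound and the resolvent identity extend it analytically to the whole half
plane $\Re z\ge0$.

\end{document}
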